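\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\E{\mathsf{E}}
\def\P{\mathsf{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\title{\textbf{Invariant measures for stochastic functional differential equations of linear growth: a sharp criterion and power tails}}
\author{Claude}
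\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the existence of an invariant measure for non-degenerate stochastic functional differential equations whose coefficients are linear up to sublinear terms. Under natural irreducibility conditions, the solution is exponentially ergodic, null recurrent or transient according as the top Lyapunov exponent of the linear part is negative, zero or positive. In the first case the invariant measure has a power tail, and we identify its exponent. The drift and the diffusion may depend on the past through arbitrary measures, and no stochastic flow is required.
\end{abstract}

\section{Introduction}

Whether a one-dimensional stochastic differential equation (SDE) has an invariant probability measure can be read off from its speed measure. There is no comparable test for stochastic functional differential equations (SFDEs). Butkovsky and Scheutzow \cite{BS17} extended the Veretennikov--Khasminskii condition to SFDEs with bounded diffusion and sublinear drift. The usual Lipschitz assumptions, however, allow both coefficients to grow linearly. In this article we classify the long-time behavior of asymptotically linear equations with multiplicative noise.

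The difficulties can already be seen for the model equation of \cite{BS17},
\begin{equation}\label{model}
dX(t)=b(X(t-1))\,dt+s(X(t-1))\,dW(t),
\end{equation}
where now $b(z)=-az+O(|z|^\beta)$ and $s(z)=\sigma|z|+O(|z|^\beta)$ at infinity, with $\beta<1$.

First, \emph{the direction of the drift says little}. The equation $dX(t)=-aX(t-1)dt+dW(t)$ has no invariant measure for $a\ge\pi/2$. In the opposite direction, we will see that for $a=0$ and small $\sigma>0$ equation \eqref{model} has an invariant measure even if $b$ points away from the origin.

Second, \emph{second moments say little}. The invariant measure just mentioned does not even have a finite mean.

Third, \emph{the linear part has no flow}. The solution of $dY(t)=Y(t-1)dW(t)$ has no version which is continuous in the initial segment \cite{Mo86}. Thus it is not obtained by composing random bounded operators on the state space.

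Let us recall what is known. For affine equations with additive noise, stationarity is characterized by the roots of the characteristic equation \cite{MS90,GK00}. For linear equations with multiplicative noise there is an exact description of the mean square behavior \cite{AMR09}. For nonlinear equations, an invariant measure exists if one can find a Lyapunov function \cite{HMS11,KS20} or a solution which is suitably bounded in probability \cite{BGV}. To our knowledge, these conditions have not been turned into an exact criterion for equations such as \eqref{model}.

In finite dimensions the answer is classical. For random affine recursions, the sign of the top Lyapunov exponent decides stationarity \cite{BP92}, the stationary law has a power tail \cite{Ke73,Go91}, and the critical case is null recurrent in dimension one \cite{BBE97}. Analogous results for diffusions near a fixed point are given in \cite{BaS88,Ba91}. In the multidimensional setting, the finer results rest on the ergodic theory of a Markov process on a compact projective space. For SFDEs this space is not locally compact, and the noise acting on it is degenerate. Lyapunov spectra were constructed in \cite{MS96} for equations with a flow, and in \cite{GRS22} for discrete delays by means of rough paths. The projective process of the particular equation $dY(t)=Y(t-1)dW(t)$ was shown to be uniquely ergodic in \cite{Sch13}. These results determine growth up to a factor $e^{o(t)}$, which is not precise enough for the critical case or for the tail.

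Our result can be stated informally as follows: \emph{the nonlinear equation has an invariant measure if and only if the solutions of its linear part tend to zero in probability}. We also determine what happens otherwise, and we find the tail of the invariant measure up to constants.

The proof uses neither a flow nor a projective process. Its main step is to show that any two solutions of the linear equation, driven by the same noise, have comparable sizes \emph{uniformly in time}. This is the analogue of the comparison between $|M_n\cdots M_1x|$ and $\|M_n\cdots M_1\|$ for irreducible products of random matrices \cite{BL85}. We obtain it by freezing the noise after a fixed time. The remaining dependence on the noise is analytic, with bounds that do not depend on the time horizon, and so a small ball estimate applies. It follows that the logarithm of the solution behaves like a random walk, up to errors with bounded moments.

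The paper is organized as follows. Section~2 contains the main results. In Section~3 we verify the assumptions for scalar equations and for a generic class of systems, and give counterexamples. The proofs are in Section~4.

\section{Main results}

Fix $r>0$ and positive integers $d,m$. Let $\C:=C([-r,0],\R^d)$ with the supremum norm $\|\cdot\|$, and write $X_t(s):=X(t+s)$, $s\in[-r,0]$. By $|\cdot|$ we denote the Euclidean norm of a vector or a matrix. We study the equation
\begin{equation}\label{main}
dX(t)=\bigl(LX_t+f(X_t)\bigr)dt+\bigl(BX_t+g(X_t)\bigr)dW(t),\qquad X_0=x\in\C,
\end{equation}
where $W$ is an $m$-dimensional Brownian motion and $L\colon\C\to\R^d$, $B\colon\C\to\R^{d\times m}$ are bounded linear maps.

\begin{Assumption}[Sublinear remainder, non-degenerate noise]\label{A1}
The functions $f$ and $g$ are Lipschitz. There exist $\beta\in(0,1)$ and $c,C>0$ such that for all $x\in\C$
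$$
|f(x)|+|g(x)|\le C(1+\|x\|^\beta),\qquad (Bx+g(x))(Bx+g(x))^\top\ge cI .
$$
\end{Assumption}

Then $(X_t)$ is a strong Markov process in $\C$, with transition probabilities $P_t(x,\cdot)$. Invariant measures are always understood to be probability measures. The \emph{linear part} of \eqref{main} is the equation
\begin{equation}\label{lin}
dY(t)=LY_t\,dt+BY_t\,dW(t),\qquad Y_0=x.
\end{equation}
We denote its solution by $Y^x$. Its top Lyapunov exponent and its moment Lyapunov function are
$$
\Lambda:=\lim_{t\to\infty}\frac1t\sup_{\|x\|\le1}\E\log\|Y^x_t\|,\qquad
\gamma(p):=\lim_{t\to\infty}\frac1t\log\sup_{\|x\|\le1}\E\|Y^x_t\|^p,\quad p>0.
$$
Both limits exist by subadditivity, and $\gamma$ is convex.

Bounded linear maps on $\C$ are integrals against measures, so they extend to bounded Borel functions. Let $\Phi$ be the fundamental matrix of the equation $w'(t)=Lw_t$, that is, the solution with $\Phi(0)=I$ and $\Phi(t)=0$ for $t<0$. Let $B_jx$ be the $j$-th column of $Bx$, and define $d\times d$ matrices
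$$
K_j(u):=B_j\Phi_u,\qquad u\ge0,\quad j=1,\dots,m.
$$
They are right-continuous in $u$. The matrix $K_j(u)$ describes how an impulse changes the $j$-th noise coefficient after time $u$.

\begin{Assumption}[Irreducibility and detectability]\label{A2}\leavevmode

\emph{(a)} We have $B\ne0$, and there is $t_0>0$ such that, whenever $Bx\ne0$, the columns of the matrices
$$
K_{j_1}(u_1)\cdots K_{j_k}(u_k)Bx,\qquad k\ge1,\quad u_i\ge0,\quad u_1+\dots+u_k=t_0,
$$
together span $\R^d$.

\emph{(b)} Every solution of $w'(t)=Lw_t$ which satisfies $Bw_t=0$ for all $t\ge0$ tends to zero.
\end{Assumption}

The last assumption excludes linear parts that act like isometries.

\begin{Assumption}[Unbounded fluctuations]\label{A3}
We have $\gamma(p)>0$ for some $p>0$.
\end{Assumption}

If $d=1$ and $B\neq0$, then Assumptions \ref{A2}(a) and \ref{A3} always hold, see Example~\ref{E1}. Let $\mathcal W$ be the Wasserstein distance associated with the metric $\|x-y\|\wedge1$.

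\begin{Theorem}\label{T1}
Suppose that Assumptions \ref{A1} and \ref{A2} hold.
\begin{enumerate}
\item[\emph{(i)}] If $\Lambda<0$, then \eqref{main} has a unique invariant measure $\pi$, and there are $p,c,C>0$ such that
$$
\mathcal W(P_t(x,\cdot),\pi)\le C(1+\|x\|^p)e^{-ct},\qquad x\in\C,\ t\ge0.
$$
\item[\emph{(ii)}] If $\Lambda=0$ and Assumption \ref{A3} holds, then \eqref{main} has no invariant measure. For every initial condition, $X_t$ almost surely visits every nonempty open subset of $\C$ at arbitrarily large times.
\item[\emph{(iii)}] If $\Lambda>0$, then \eqref{main} has no invariant measure, and for every initial condition
$$
\lim_{t\to\infty}\frac1t\log\|X_t\|=\Lambda\quad\text{a.s.}
$$
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{Cor}
Under Assumptions \ref{A1}--\ref{A3} the following are equivalent: \eqref{main} has an invariant measure; $\Lambda<0$; $Y^x_t\to0$ in probability for every $x\in\C$.
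\end{Corollary}

Thus $f$ and $g$ have no influence on the existence of an invariant measure, even when $\Lambda=0$. This contrasts with the case $L=B=0$ studied in \cite{BS17}, where the direction of $f$ is decisive.

Our second result describes the invariant measure.

\begin{Theorem}\label{T2}
Suppose that Assumptions \ref{A1} and \ref{A2} hold and that $\Lambda<0$. Then
$$
\alpha:=\sup\{p>0:\gamma(p)<0\}
$$
is positive, and $\pi$ has finite moments of all orders $p<\alpha$. If Assumption \ref{A3} also holds, then $\alpha$ is the unique positive zero of $\gamma$, and there are $c,C>0$ such that
\begin{equation}\label{tail}
cR^{-\alpha}\le\pi\{x:\|x\|>R\}\le CR^{-\alpha},\qquad R\ge1.
\end{equation}
\end{Theorem}

This is a version of Kesten's theorem \cite{Ke73} for nonlinear equations with memory. Unlike in \cite{Ke73}, we do not prove that $R^\alpha\pi\{\|x\|>R\}$ converges. The theorem shows what mean square methods miss: $\pi$ has finite variance only if $\gamma(2)<0$, whereas it exists as soon as $\Lambda<0$.

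\medskip
\noindent\textbf{Convention on constants.} The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on the initial condition or on the number of time steps.

\section{Examples and Counterexamples}

We take $r=1$. The following observation is useful for checking Assumption \ref{A3}. Let $\theta\in\R^m$. By Girsanov's theorem, $w_t:=\E[e^{\langle\theta,W(t)\rangle-|\theta|^2t/2}Y_t]$ is the segment of a solution to
\begin{equation}\label{tilt}
w'(t)=Lw_t+(Bw_t)\theta .
\end{equation}
H\"older's inequality gives $\|w_t\|\le(\E\|Y_t\|^p)^{1/p}e^{|\theta|^2t/(2p-2)}$ for $p>1$. Hence Assumption \ref{A3} holds if \eqref{tilt} has an exponentially growing solution for some $\theta$.

\begin{Example}[Scalar equations]\label{E1}
Let $d=1$ and $B\ne0$, and put $e_z(s):=e^{zs}$. The entire function $z\mapsto Be_z$ is not identically zero. The Laplace transform of $(K_1,\dots,K_m)$ equals $Be_z/(z-Le_z)$, so $K_j(t_0)\ne0$ for some $j$ and some $t_0>0$. This gives Assumption \ref{A2}(a). Next, take $z>0$ with $Be_z\ne0$ and choose $\theta$ such that $z=Le_z+(Be_z)\theta$. Then $e^{zt}$ solves \eqref{tilt}, so Assumption \ref{A3} holds. Therefore our results cover all scalar equations with $B\neq 0$ that satisfy Assumptions \ref{A1} and \ref{A2}(b).\qed
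\end{Example}

\begin{Example}[The model equation]
Consider \eqref{model} with Lipschitz $b$ and $s$, $\inf s>0$ and $\sigma>0$. Take a Lipschitz function $\phi$ equal to $0$ on $[1,\infty)$ and to $\pi$ on $(-\infty,-1]$. Replacing $s\,dW$ by $s\cos\phi\,dW_1+s\sin\phi\,dW_2$ does not change the law of the solution. The resulting equation satisfies Assumption \ref{A1}, and its linear part is
$$
dY(t)=-aY(t-1)\,dt+\sigma Y(t-1)\,dW_1(t).
$$
Assumption \ref{A2}(b) is obvious. Hence the existence of an invariant measure depends only on $(a,\sigma)$.

Let $a=0$. By \cite{MS97}, the maximal almost sure growth rate of $Y$ is negative for small $\sigma$ and positive for large $\sigma$. By Corollary \ref{Cor}, for small $\sigma$ there is an invariant measure for every sublinear drift, and for large $\sigma$ there is none for any sublinear drift. Since $\E Y(t)$ is constant, $\gamma(1)\ge0$. So $\alpha\le1$, and the invariant measure has infinite mean.\qed
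\end{Example}

\begin{Example}[Systems]
One multiplicative noise suffices in any dimension. Let the linear part be
$$
dY(t)=AY(t)\,dt+HY(t-1)\,dW_1(t).
$$
Suppose that $A$ has simple eigenvalues $\lambda_i$ whose differences $\lambda_i-\lambda_l$, $i\ne l$, are distinct. Suppose also that $H$ is invertible and has no zero entries in the eigenbasis of $A$. These conditions are generic.

Assumption \ref{A2}(b) is clear. We have $K_1(u)=He^{A(u-1)}$ for $u\ge1$. With $t_0=3$ and $k=2$, Assumption \ref{A2}(a) follows if the vectors $e^{As}He^{-As}v$, $s\in[0,1]$, span the space for each $v\ne0$. In the eigenbasis, let $v_l\ne0$. For $i\ne l$, the coefficient of $e^{(\lambda_i-\lambda_l)s}$ is a nonzero multiple of the $i$-th basis vector. The constant term has a nonzero $l$-th component. So the vectors do span.

Finally, put $z=\log\theta-\log\log\theta+\zeta$. As $\theta\to\infty$, the function $z^{-d}\det(z-A-\theta e^{-z}H)$ converges locally uniformly to $\det(I-e^{-\zeta}H)$, which has a zero. By Hurwitz's theorem, \eqref{tilt} has an exponentially growing solution for large $\theta$. Thus Assumption \ref{A3} holds.\qed
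\end{Example}

In each of the next three examples an invariant measure exists although $\Lambda\ge0$.

\begin{Example}[Detectability cannot be dropped]
Consider
$$
dX(t)=-\tanh X(t)\,dt+\sigma\bigl(X(t)-X(t-1)\bigr)dW_1(t)+dW_2(t).
$$
Constants solve the linear part, so $\Lambda\ge0$, and only Assumption \ref{A2}(b) fails. The function $v(t):=\E|X(t)-X(t-1)|^4$ satisfies $v(t)\le C+C\sigma^4\sup_{s\le t}v(s)$ for $t\ge1$. Hence it is bounded if $\sigma$ is small. It\^o's formula for $X^2$ then shows that the time averages of $\E|X(t)|$ are bounded. By Kolmogorov's criterion the averaged laws of $X_t$ are tight, and the Krylov--Bogoliubov theorem gives an invariant measure.\qed
\end{Example}

\begin{Example}[Assumption \ref{A3} cannot be dropped]
Let $d=2$, let $Q$ be the rotation by a right angle, and let $\widetilde W$ be a planar Brownian motion independent of $W_1$. Consider
$$
dX=\Bigl(-\frac X2-\frac{X}{\sqrt{1+|X|^2}}\Bigr)dt+QX\,dW_1+d\widetilde W .
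$$
Assumptions \ref{A1} and \ref{A2} hold. The linear part preserves $|Y|$, so $\Lambda=0$ and $\gamma\equiv0$. The drift of $|X|^2$ is $2-2|X|^2/\sqrt{1+|X|^2}$, so an invariant measure exists.\qed
\end{Example}

\begin{Example}[The remainder cannot be merely $o(\|x\|)$]
The equation
$$
dX=\Bigl(\frac X2-\frac{X}{\log(2+|X|)}\Bigr)dt+X\,dW_1+dW_2
$$
has $\Lambda=0$. Its speed density is of order $|z|^{-1}(\log|z|)^{-2}$ at infinity, and is therefore integrable.\qed
\end{Example}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

By a change of time scale we may take $r=1$. Assumptions \ref{A1} and \ref{A2} are in force throughout. Section~\ref{S41} contains general estimates, and Section~\ref{S42} describes the linear equation. The theorems are proved in Sections \ref{S43} and \ref{S44}.

We write $\Theta$ for a nonnegative random variable that may change from line to line. It may depend on the initial condition and on time indices, but it satisfies $\E\Theta^q\le C_q$ for every $q\ge1$, with $C_q$ independent of these. If such an estimate is applied to a solution restarted at a later time, then by the Markov property the moment bounds hold conditionally on the past.

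\subsection{General tools}\label{S41}

Let $\bar Y=\bar Y^x$ be the solution of $w'(t)=Lw_t$ with initial segment $x$. Put $\eta(t):=BY_t$ and $y(t):=B\bar Y_t$. For $\ell\in\C^*$ let $\psi(u):=\ell(\Phi_u)$, which is a row vector. The variation of constants formula \cite{RRG07} and the stochastic Fubini theorem give
\begin{equation}\label{voc}
\ell(Y_t)=\ell(\bar Y_t)+\int_0^t\psi(t-s)\eta(s)\,dW(s).
\end{equation}
In particular, the columns of $\eta$ satisfy
\begin{equation}\label{volt}
\eta_j(t)=y_j(t)+\int_0^tK_j(t-s)\eta(s)\,dW(s).
\end{equation}
We will use the Hilbertian seminorms
$$
|x|_*^2:=\int_0^{d+1}|y(t)|^2dt,\qquad |\ell|_*^2:=\int_0^{d+1}|\psi(u)|^2du .
$$
The first one measures how much noise the segment $x$ is about to produce. Clearly $|x|_*\le C\|x\|$, and $|x|_*>0$ if $Bx\ne0$. The next lemma explains the choice of the interval $[0,d+1]$.

\begin{Lemma}\label{Lwin}
Let $w$ be $\bar Y^x$ or a column of $\Phi$, let $\ell\in\C^*$, and put $h(t):=\ell(w_t)$. For each $T>d+1$ there is $C_T$, independent of $w$ and $\ell$, such that
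$$
\sup_{d+1\le t\le T}|h(t)|\le C_T\|h\|_{L^2(0,d+1)}.
$$
\end{Lemma}

\begin{proof}
Write $Lx=\int_{[0,1]}\mu(ds)x(-s)$. The determinant of $\delta'I-\mu$ in the convolution algebra has the form
$$
D=\delta^{(d)}+\sum_{k<d}\delta^{(k)}*\nu_k,
$$
where the $\nu_k$ are finite signed measures on $[0,d]$. Extend $w$ by zero to $(-\infty,-1)$. Then $(\delta'I-\mu)*w$ vanishes on $(0,\infty)$. Convolving with the adjugate matrix, we see that $D*w$ vanishes on $(d-1,\infty)$. Thus, if $h$ is extended by zero to negative times, then $D*h$ is supported in $[0,d]$.

Let $\chi$ be smooth, equal to $1$ near $[0,d]$, and supported in $(-1,d+1)$. Then $D*h=\chi\cdot\bigl(D*(h\one_{[0,d+1]})\bigr)$, so $\|D*h\|_{H^{-d}}\le C\|h\|_{L^2(0,d+1)}$. For large $b$, the Laplace transform of $D$ has modulus at least $|z|^d/2$ on the line $\operatorname{Re}z=b$. By Plancherel's theorem,
$$
\|e^{-bt}h\|_{L^2(0,\infty)}\le C\|h\|_{L^2(0,d+1)}.
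$$
On $(d,\infty)$ we have $h^{(d)}=-\sum_{k<d}(\nu_k*h)^{(k)}$. Hence the norm of $h$ in $H^1(d+1,T)$ obeys the same bound, and the lemma follows.
\end{proof}

Put $Y^{(0)}:=\bar Y$. For $k\ge1$ let $Y^{(k)}$ solve $dY^{(k)}(t)=LY^{(k)}_tdt+BY^{(k-1)}_tdW(t)$ with zero initial segment. Then $Y=\sum_kY^{(k)}$ is the Wiener chaos expansion of $Y$.

\begin{Lemma}\label{Lstep}
There exists $T\ge2d+2$ such that for all $x\in\C$, $\ell\in\C^*$ and $k\ge1$
\begin{gather}
\Var\ell(Y_T)\ge c|x|_*^2|\ell|_*^2,\label{low}\\
|\ell(\bar Y_T)|\le C\|x\|\,|\ell|_*,\qquad
\E\,\ell(Y_T^{(k)})^2\le\frac{C^k}{k!}|x|_*^2|\ell|_*^2,\label{up}\\
|Y_T|_*\le\Theta|x|_*,\qquad \|Y_T\|\le\tfrac12\|x\|+\Theta|x|_*.\label{contr}
\end{gather}
\end{Lemma}

\begin{proof}
\emph{Step 1: proof of \eqref{low}.} For $\xi\in\R^d$ and a matrix $M$ in the range of $B$ put
$$
q_k(s,\xi,M):=\int_{u_1+\dots+u_k=s}\ \sum_{j_1,\dots,j_k}\bigl|\xi^\top K_{j_1}(u_1)\cdots K_{j_k}(u_k)M\bigr|^2\,du_1\cdots du_{k-1},
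$$
where $u_i\ge0$, and there is no integration if $k=1$. Applying the It\^o isometry to \eqref{volt} $k$ times, we get
\begin{equation}\label{iter}
\E|\xi^\top\eta(t)|^2\ge\int_0^t\E\,q_k(s,\xi,\eta(t-s))\,ds .
\end{equation}
Let $|\xi|=|M|=1$. By Assumption \ref{A2}(a), one of the products $\xi^\top K_{j_1}(u_1)\cdots K_{j_k}(u_k)M$ with $\sum u_i=t_0$ is nonzero. By right-continuity, it stays bounded away from zero if each $u_i$ is increased by at most some $\delta>0$ and $(\xi,M)$ is perturbed slightly. The set of pairs $(\xi,M)$ is compact. Therefore there exist $k_0$ and $\delta>0$ such that
$$
\sum_{k\le k_0}q_k(s,\xi,M)\ge c|\xi|^2|M|^2,\qquad s\in I:=[t_0+\delta/2,t_0+\delta].
$$
Let $v(t):=\E|\eta(t)|^2$, so that $v\ge|y|^2$. By \eqref{iter}, $\E|\xi^\top\eta(t)|^2\ge c|\xi|^2(\one_I*v)(t)$. In particular $v\ge c\one_I*v$, and by iteration
$$
\E|\xi^\top\eta(t)|^2\ge c^n|\xi|^2(\one_I^{*n}*|y|^2)(t),\qquad n\ge1.
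$$
For large $n$, the interior of $nI$ contains an interval $[T-2d-2,T]$, and in this way $T$ can be made arbitrarily large. For such $T$,
$$
\E|\xi^\top\eta(t)|^2\ge c|\xi|^2|x|_*^2,\qquad t\in[T-d-1,T].
$$
Together with \eqref{voc} this gives \eqref{low}.

\emph{Step 2: proof of \eqref{up}.} The segment $\bar Y_T$ is Lipschitz, with norm and Lipschitz constant at most $C\|x\|$. Let $w$ vanish on $[-1,0]$, be linear on $[0,1]$ and satisfy $w_2=\bar Y_T$. Then
$$
\ell(\bar Y_T)=\int_0^2\psi(2-s)(w'(s)-Lw_s)\,ds,
$$
which proves the first bound. Next,
$$
\E\,\ell(Y^{(k)}_T)^2=\int_0^T\E|\psi(T-s)BY_s^{(k-1)}|^2ds.
$$
By Lemma \ref{Lwin}, the norms of $\psi$ and $y$ in $L^2(0,T)$ and in $L^\infty(d+1,T)$ are at most $C|\ell|_*$ and $C|x|_*$, respectively. Since $T\ge2d+2$, this settles the case $k=1$. The functions $v_k(t):=\E|BY^{(k)}_t|^2$ satisfy $v_k(t)\le C\int_0^tv_{k-1}$ on $[0,T]$. Hence $v_k\le C^k|x|_*^2/(k-1)!$ for $k\ge1$, which settles the case $k\ge2$.

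\emph{Step 3: proof of \eqref{contr}.} The difference $Y-\bar Y$ solves \eqref{lin} with zero initial segment and the additional term $y\,dW$. The Burkholder and Gronwall inequalities give $\|Y_T-\bar Y_T\|\le\Theta|x|_*$. By Lemma \ref{Lwin}, $|\bar Y_T|_*\le C_T|x|_*$. This proves the first bound.

By \cite[Chapter 7]{HV93}, $\C=\C_u\oplus\C_s$, where both subspaces are invariant for the deterministic equation. The space $\C_u$ is finite-dimensional and contains no nonzero segment whose solution tends to zero. Solutions starting in $\C_s$ decay uniformly at a rate $e^{-\kappa t}$, $\kappa>0$. By Lemma \ref{Lwin} and Assumption \ref{A2}(b), $|\cdot|_*$ is a norm on $\C_u$. Decomposing $\bar Y_T$, we obtain
$$
\|\bar Y_T\|\le C_0|\bar Y_T|_*+C_0e^{-\kappa T}\|x\|
$$
with $C_0$ independent of $T$. It remains to choose $T$ in Step 1 so large that $C_0e^{-\kappa T}\le1/2$.
\end{proof}

The next lemma says that an analytic functional of Brownian motion is rarely much smaller than its $L^2$ norm. It is in the spirit of \cite{CW01,NSV03}. The proof combines the Gaussian rotation argument of Fernique and Maurey--Pisier with a Cartan-type estimate.

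\begin{Lemma}\label{Lgauss}
Let $F=\sum_kF_k$ be the chaos expansion of a Hilbert space valued functional of $W$. Suppose that $\E\|F\|^2=1$ and $\E\|F_k\|^2\le M^k/k!$ for all $k\ge1$. Then for every $q\ge2$
$$
\E\|F\|^q+\E\bigl|\log\|F\|\bigr|^q\le C(q,M).
$$
\end{Lemma}

\begin{proof}
By hypercontractivity, $\|F_k\|_{L^q}\le(q-1)^{k/2}\|F_k\|_{L^2}$. This bounds $\E\|F\|^q$. By the Paley--Zygmund inequality, $\P(\|F\|^2\ge1/2)\ge c$. It remains to estimate the negative part of $\log\|F\|$.

Let $W'$ be an independent copy of $W$, and put $F^z:=F(W\cos z+W'\sin z)$, $z\in\R$. The $k$-th chaos component of $F^z$ is a homogeneous polynomial in $(\cos z,\sin z)$ with orthogonal coefficients. For complex $z$ its squared $L^2$ norm is $(|\cos z|^2+|\sin z|^2)^k\,\E\|F_k\|^2$. Hence $z\mapsto F^z$ extends to an entire function with values in $L^2$. By Cauchy's estimates, its Taylor series defines an almost surely entire version with $\E\sup_{|z|\le4}\|F^z\|\le C$.

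For $\eps\in(0,1)$ consider the subharmonic function $u(z):=\frac12\log(\|F^z\|^2+\eps^2)$. Put $H:=\sup_{|z|\le4}u^+(z)$, so that $\E H^q\le C$.

Every nonnegative superharmonic function $v$ on $\{|z|<4\}$ satisfies
\begin{equation}\label{cartan}
\|v\|_{L^q(0,2)}\le C_q\,v(z_0),\qquad z_0\in[0,2].
\end{equation}
Indeed, by the Riesz decomposition and Minkowski's inequality it suffices to consider positive harmonic functions and Green functions $G(\cdot,\zeta)$. For the former, and for the latter with $|\zeta|>3$, \eqref{cartan} follows from Harnack's inequality. For $|\zeta|\le3$ we have $G(z_0,\zeta)\ge c$ and $\|G(\cdot,\zeta)\|_{L^q(0,2)}\le C_q$.

The variables $\xi:=u^-(0)$ and $\xi':=u^-(\pi/2)$ are independent, and $u^-(z)$ has the law of $\xi$ for every real $z$. Applying \eqref{cartan} to $v=H-u$ at $z_0=0$ and at $z_0=\pi/2$, we get
\begin{equation}\label{rot}
\frac12\int_0^2u^-(z)^q\,dz\le C_1\bigl(H^q+(\xi\wedge\xi')^q\bigr).
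\end{equation}
Let $Q(t):=\P(\xi>t)$. This is also the expected proportion of $z\in[0,2]$ with $u^-(z)>t$. Distinguishing whether or not $\xi\wedge\xi'>s$, we deduce from \eqref{rot} that
$$
Q(t)\le Q(s)^2+C(1+s^q)t^{-q},\qquad s,t>0.
$$
Thus a bound $Q(s)\le\bar Q<1$ implies $Q(t)\le\bar Q^{3/2}$ for some $t=t(s,\bar Q,q,M)$. We start from $Q(1)\le1-c$. After finitely many steps we obtain $t_1=t_1(q,M)$ with $Q(t_1)\le1/(2C_1)$. Taking expectations in \eqref{rot} now gives
$$
\E\xi^q\le C_1\Bigl(\E H^q+\int_0^\infty qt^{q-1}Q(t)^2dt\Bigr)\le C+C_1t_1^q+\frac12\E\xi^q .
$$
Since $\xi$ is bounded, $\E\xi^q\le C(q,M)$. It remains to let $\eps\to0$.
\end{proof}

From now on $T$ is fixed as in Lemma \ref{Lstep}. We write $\bY_n:=Y_{nT}$, $\bX_n:=X_{nT}$ and $\F_n:=\sigma(W(t),t\le nT)$. Let $U_{n,k}\xi$ be the segment at time $nT$ of the solution to \eqref{lin} started from $\xi$ at time $kT$. We apply $U_{n,k}$ only to random variables $\xi$ that are independent of the increments of $W$ after time $kT$. On these it is well defined and almost surely linear.

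Let $Z$ be the segment at time $d+1$ of the solution to $dw(t)=Lw_t\,dt+d\widetilde W(t)$, $w_0=0$, where $\widetilde W$ is a $d$-dimensional Brownian motion independent of $W$. Then $\E\,\ell(Z)^2=|\ell|_*^2$. Put
$$
\G:=\sigma(W(t)-W(T),\,t\ge T),\qquad N_n:=\bigl(\E[\,|U_{n,1}Z|_*^2\mid\G]\bigr)^{1/2},\quad n\ge1 .
$$
The variable $N_n$ is our substitute for the operator norm of the missing flow. The following is the key estimate of the paper.

\begin{Lemma}\label{Lkey}
For all $x\in\C$ and $n\ge1$ we can write $|\bY^x_n|_*=\sigma e^{\Xi}$, where $\sigma$ is $\G$-measurable and
$$
c|x|_*N_n\le\sigma\le C\|x\|N_n,\qquad \E\bigl[|\Xi|^q+e^{q\Xi}\bigm|\G\bigr]\le C_q,\quad q\ge1.
$$
The constants do not depend on $x$ or $n$.
\end{Lemma}

\begin{proof}
Write $|x|_*=\|Jx\|$, where $J$ is a bounded linear map into a separable Hilbert space, and put $A:=JU_{n,1}$. Let $\xi,\xi'$ be square integrable $\C$-valued variables independent of $\G$. We claim that
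\begin{equation}\label{transfer}
\E\,\ell(\xi)^2\le\E\,\ell(\xi')^2\ \text{ for all }\ell\in\C^*
\quad\Longrightarrow\quad
\E[\|A\xi\|^2\mid\G]\le\E[\|A\xi'\|^2\mid\G].
\end{equation}
Indeed, let $\Gamma\in\G$. Then $x\mapsto\one_\Gamma Ax$ is a bounded linear map from $\C$ into a Hilbert space of square integrable random variables. Expanding in an orthonormal basis, we get $\E\one_\Gamma\|Ax\|^2=\sum_i\ell_i(x)^2$ with $\ell_i\in\C^*$. By independence, $\E\one_\Gamma\|A\xi\|^2=\sum_i\E\,\ell_i(\xi)^2$, and similarly for $\xi'$. This proves \eqref{transfer}.

Now freeze the noise after time $T$, and regard $F:=AY^x_T$ as a functional of the noise on $[0,T]$. Its chaos components are $F_k=AY^{(k)}_T$. We use \eqref{transfer} to compare the variables in \eqref{low} and \eqref{up} with multiples of $Z$. This gives
\begin{gather*}
\E[\|F-F_0\|^2\mid\G]\ge c|x|_*^2N_n^2,\qquad \|F_0\|\le C\|x\|N_n,\\
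\E[\|F_k\|^2\mid\G]\le\frac{C^k}{k!}|x|_*^2N_n^2,\qquad k\ge1.
\end{gather*}
Thus $\sigma:=\E[\|F\|^2\mid\G]^{1/2}$ obeys the stated bounds, and $\E[\|F_k\|^2\mid\G]\le\sigma^2M^k/k!$ with a constant $M$ independent of $x$ and $n$. Where $\sigma>0$, we apply Lemma \ref{Lgauss} to $F/\sigma$. Where $\sigma=0$, we put $\Xi:=0$.
\end{proof}

We will also need the following standard support property (cf.\ \cite{HMS11,KS20}).

\begin{Lemma}\label{Lsupp}
For every $R>0$ and every nonempty open $O\subset\C$, we have $\inf_{\|x\|\le R}P_T(x,O)>0$.
\end{Lemma}

\begin{proof}
We may assume that $O$ is a ball of radius $\delta\le1$ around a smooth function $v$. Take a path $\phi$ on $[0,T]$ with $\phi(0)=x(0)$ and $\phi_T=v$, whose Lipschitz constant is bounded in terms of $R$ and $v$. Add to \eqref{main} the drift $\phi'-\kappa(X-\phi)$ until the first time $\tau$ at which $|X-\phi|=\delta$. Before $\tau$, the drift of $|X-\phi|^4$ is at most
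$$
-4\kappa|X-\phi|^4+C|X-\phi|^2\le C'/\kappa,
$$
where $C'$ does not depend on $\kappa$. Hence $\P(\tau\le T)\le C'T/(\kappa\delta^4)\le1/2$ for large $\kappa$. The added drift is bounded and the diffusion has a bounded right inverse. The claim follows from Girsanov's theorem and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The linear equation}\label{S42}

Fix $x_\circ\in\C$ with $|x_\circ|_*=1$, and put
$$
S_n:=\log|\bY_n^{x_\circ}|_*,\qquad s_n:=\E S_n,\qquad \rho(x):=\log\frac{\|x\|}{|x|_*}.
$$
By Assumption \ref{A2}(a) and Lemma \ref{Lwin}, $BZ$ has positive variance. So $N_1$ is a positive constant. Lemma \ref{Lkey} with $n=1$ and \eqref{contr} show that $\bigl|\log(|\bY_1^x|_*/|x|_*)\bigr|\le\Theta$ whenever $|x|_*>0$. Thus $S_n$ has all moments and $|s_n|\le Cn$. Applying Lemma \ref{Lkey} to $x$ and to $x_\circ$, we obtain the comparison announced in the introduction:
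\begin{equation}\label{comp}
\log|x|_*+S_n-\Theta\le\log|\bY^x_n|_*\le\log\|x\|+S_n+\Theta,\qquad x\in\C,\ n\ge0.
\end{equation}
By the Markov property and the lower bound in \eqref{comp}, $s_{n+k}\ge s_n+s_k-C$. Hence
\begin{equation}\label{lambda}
\lambda:=\lim_{n\to\infty}s_n/n\ \text{ exists, is finite, and satisfies }\ s_n\le\lambda n+C .
\end{equation}

Next, let $1\le k\le n$ and apply Lemma \ref{Lkey} from time $(k-1)T$. We get $S_n=S_n^{(k)}+\Xi_k$, where $S_n^{(k)}$ does not depend on the increments of $W$ on $[(k-1)T,kT]$, and $|\Xi_k|\le\Theta$. Therefore the martingale differences
$$
\E[S_n\mid\F_k]-\E[S_n\mid\F_{k-1}]=\E[\Xi_k\mid\F_k]-\E[\Xi_k\mid\F_{k-1}]
$$
have uniformly bounded moments. Burkholder's inequality yields
\begin{equation}\label{conc}
|S_n-s_n|\le\Theta\sqrt n .
\end{equation}

Finally, we iterate \eqref{contr} to recover the supremum norm:
\begin{equation}\label{mem}
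\|\bY_n\|\le2^{-n}\|x\|+\sum_{k<n}2^{k-n}\Theta_k|\bY_k|_* .
\end{equation}
Here $\Theta_k$ has bounded moments conditionally on $\F_k$. By Jensen's inequality if $p\ge1$, and by subadditivity if $p<1$,
\begin{equation}\label{memp}
\E\|\bY_n\|^p\le C_p\Bigl(\vartheta^n\|x\|^p+\sum_{k<n}\vartheta^{n-k}\E|\bY_k|_*^p\Bigr),\qquad\vartheta:=2^{-(p\wedge1)}.
\end{equation}

\begin{Proposition}\label{Plin}\leavevmode

\emph{(a)} If $\lambda<0$, then $\gamma(p)<0$ for some $p>0$, and $-\infty<\Lambda<0$.

\emph{(b)} If $\lambda\ge0$, then $\Lambda=\lambda/T$, and for all $x$ and $n$ we have
\begin{gather}
|s_n-\lambda n|\le C,\qquad \log\|\bY^x_n\|\le\log\|x\|+S_n+\Theta,\label{norm}\\
\rho(\bY_n^x)\le(\rho(x)-n/10)^++\Theta\qquad\text{if }|x|_*>0.\label{ratio}
\end{gather}

\emph{(c)} If $\lambda=0$ and Assumption \ref{A3} holds, then $\Var S_n\ge cn$ for all large $n$.
\end{Proposition}

\begin{proof}
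(a) Let $\|x\|\le1$ and $\kappa:=\frac12\min(-\lambda,\log2)$. By \eqref{comp}--\eqref{conc}, $\log|\bY_k|_*\le\lambda k+\Theta\sqrt{k+1}$. We insert this in \eqref{mem} and take a union bound over $k<n$. It follows that
$$
\delta_n:=\sup_{\|x\|\le1}\P(\|\bY_n\|>e^{-\kappa n})\to0.
$$
Since $\E\|\bY_n\|^2\le C^n$, the Cauchy--Schwarz inequality gives $\E\|\bY_n\|^{1/n}\le e^{-\kappa}+C\delta_n^{1/2}$. For large $n$ this is less than $1$. By submultiplicativity $\gamma(1/n)<0$, and by Jensen's inequality $\Lambda\le n\gamma(1/n)<0$. Also $\Lambda\ge\lambda/T$, because $|x|_*\le C\|x\|$.

(b) We have $s_i\ge-i/10-C$ for all $i$. Apply \eqref{comp} and \eqref{conc} from time $(n-i)T$. With $\Theta_k$ as in \eqref{mem}, we get
$$
\chi_i:=\log^+\Theta_{n-i}+\log\frac{|\bY_{n-i}|_*}{|\bY_n|_*}-\frac i2\le\Theta\sqrt i-\frac{2i}5,\qquad 1\le i\le n.
$$
Hence $\P(\max_i\chi_i>t)\le C_q\sum_ii^{q/2}(t+i)^{-q}$ for every $q$, so that $\max_i\chi_i\le\Theta$. Now divide \eqref{mem} by $|\bY_n|_*$. Since $e^{1/2}/2<e^{-1/10}$, we obtain \eqref{ratio}.

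If $\rho(x)\le C$, then the second bound in \eqref{norm} follows from \eqref{ratio} and \eqref{comp}. A general $x$ with $\|x\|=1$ is the difference of $x+Mx_\circ$ and $Mx_\circ$. For a large constant $M$ both have bounded norm and bounded $\rho$, so the bound holds for all $x$ by linearity.

By the Markov property, \eqref{comp} and \eqref{ratio},
$$
s_{n+k}\le s_n+\E\log\|\bY_k^{x_\circ}\|+C\le s_n+s_k+C.
$$
Hence $s_n\ge\lambda n-C$. Together with \eqref{lambda} this completes the proof of \eqref{norm}, and $\Lambda=\lambda/T$ follows.

(c) The variables $N_j$, $j\ge1$, are not all bounded by one deterministic constant. Otherwise Lemma \ref{Lkey} and \eqref{memp} would give $\gamma(p)\le0$ for all $p$. Since $\P(\Xi\ge-C\mid\G)\ge1/2$ in Lemma \ref{Lkey}, we conclude that for each $M$ there is $j$ with
\begin{equation}\label{pump}
\inf_{x\in\C}\P\bigl(|\bY_j^x|_*\ge M|x|_*\bigr)>0.
\end{equation}
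Consider the martingale $m_k:=\E[S_n\mid\F_k]$, $k\le n$. By \eqref{comp} and \eqref{norm},
$$
S_k-C_1\le m_k\le S_k+\rho(\bY_k^{x_\circ})+C_1 .
$$
By \eqref{ratio} there is $R$ such that $\P(\rho(\bY_k^{x_\circ})\le R)\ge1/2$ for all $k$. Take $\log M=R+2C_1+1$ in \eqref{pump}. Then $\P(m_{k+j}-m_k\ge1)\ge c$ whenever $k+j\le n$. Martingale increments are orthogonal, so $\Var S_n\ge c\lfloor n/j\rfloor$.
\end{proof}

In particular, $\Lambda$ and $\lambda$ have the same sign.

\subsection{Proof of Theorem \ref{T1}}\label{S43}

Put $\zeta_k:=\bX_k-U_{k,k-1}\bX_{k-1}$. Assumption \ref{A1} and the Burkholder and Gronwall inequalities give
\begin{equation}\label{duh}
\bX_n=\bY_n+\sum_{k=1}^nU_{n,k}\zeta_k,\qquad\|\zeta_k\|\le\Theta(1+\|\bX_{k-1}\|)^\beta .
\end{equation}
We call $h\colon\C\to\R_+$ \emph{$p$-regular} if $h(0)=0$ and
$$
|h(x+z)-h(x)|\le C\|z\|^{p\wedge1}(\|x\|+\|z\|)^{p-p\wedge1}.
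$$
An integral of $p$-th powers of seminorms is $p$-regular as soon as it is bounded by $C\|x\|^p$. This follows from Minkowski's inequality for $p\ge1$ and from subadditivity for $p<1$. By \eqref{duh}, every $p$-regular function satisfies
\begin{equation}\label{pert}
|\E_xh(\bX_1)-\E h(\bY_1^x)|\le C(1+\|x\|)^{p-(1-\beta)(p\wedge1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
By Proposition \ref{Plin} there is $p>0$ with $\gamma(p)<0$. For any such $p$ put $V_p(x):=\sum_{j\ge0}\E\|\bY_j^x\|^p$. Then $\|x\|^p\le V_p(x)\le C\|x\|^p$ and $\E V_p(\bY^x_1)=V_p(x)-\|x\|^p$. By \eqref{pert},
\begin{equation}\label{lyap}
\E_xV_p(\bX_1)\le V_p(x)-\tfrac12\|x\|^p+C\le(1-c)V_p(x)+C .
\end{equation}
We use the following case of \cite[Theorem 2.3]{KS20}. Suppose that an SFDE has Lipschitz coefficients and a diffusion with a bounded right inverse. Suppose that $\E_xV(X_T)\le(1-c)V(x)+C$ for some $T>r$ and some $V\ge1$ with $V(x)\to\infty$ as $\|x\|\to\infty$. Then there is a unique invariant measure $\pi$, and $\mathcal W(P_t(x,\cdot),\pi)\le CV(x)e^{-ct}$. Taking $V=1+V_p$ completes the proof.
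\end{proof}

Now let $\lambda\ge0$. We follow a large solution for a number of steps which is a power of its logarithmic size. This is long enough to see the fluctuations of $S_n$, and short enough for $f$ and $g$ to be negligible. Put
$$
n(a):=\lfloor a^{3/2}\rfloor\ \text{ if }\lambda=0,\qquad n(a):=\lfloor a^{3/4}\rfloor\ \text{ if }\lambda>0.
$$
We call $x$ \emph{good} if $\|x\|>1$ and $\rho(x)\le(\log\|x\|)^{1/10}$. For large $R$, all points near $Rx_\circ$ are good.

\begin{Lemma}\label{Lapp}
Let $\lambda\ge0$, let $a:=\log\|x\|$ be large enough, and put $n:=n(a)$. There is an event $\Omega_x\in\F_n$, with $\P(\Omega_x^c)\le C_qa^{-q}$ for every $q$, on which
$$
|S_j-\lambda j|\le a^{1/20}\sqrt n,\qquad\log\|\bX_j\|\le a+S_j+a^{1/10},\qquad 0\le j\le n.
$$
If $x$ is good, then on $\Omega_x$ the segment $\bX_n$ is good and
$$
\log\|\bX_j\|\ge a+S_j-2a^{1/10},\qquad 0\le j\le n.
$$
\end{Lemma}

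\begin{proof}
We use \eqref{comp}, \eqref{norm}, \eqref{ratio}, \eqref{duh} and the bound $|S_j-\lambda j|\le\Theta\sqrt j$. We apply them to $\bY^x_j$ and to $U_{j,k}\zeta_k$, $k\le j\le n$. This involves $O(n^2)$ variables of type $\Theta$. Let $\Omega_x$ be the event that all of them are at most $a^{1/20}$. The bound on $\P(\Omega_x^c)$ follows from Markov's inequality.

On $\Omega_x$ we have $|S_j|\le a^{4/5}$ and
$$
\|\bY_j\|\le e^{a+2a^{4/5}},\qquad\|U_{j,k}\zeta_k\|\le e^{2a^{4/5}}(1+\|\bX_{k-1}\|)^\beta .
$$
By \eqref{duh} and induction on $j$, we get $\|\bX_j-\bY_j\|\le e^{(1+\beta)a/2}$ for $j\le n$. This is negligible compared with $e^{a+S_j}$, so the upper bound follows from \eqref{norm}.

If $x$ is good, then $\log|\bY_j|_*\ge a+S_j-a^{1/10}-a^{1/20}$ by \eqref{comp}. Hence $|\bX_j|_*\ge|\bY_j|_*/2$ and $\|\bX_j\|\le2\|\bY_j\|$. This gives the lower bound. By \eqref{ratio}, it also gives $\rho(\bX_n)\le a^{1/20}+\log4\le(\log\|\bX_n\|)^{1/10}$.
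\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
We use test functions in the manner of Lamperti \cite{La60}. Let $a$, $n$, $\Omega_x$ be as in Lemma \ref{Lapp}. Suppose that $\Delta$ is a random variable with $|\Delta-S_n|\le2a^{1/10}$ on $\Omega_x$. By \eqref{conc} and Proposition \ref{Plin}(b),(c),
\begin{equation}\label{moms}
|\Delta|\le2a^{4/5}\text{ on }\Omega_x,\qquad|\E[\Delta;\Omega_x]|\le Ca^{1/10},\qquad ca^{3/2}\le\E[\Delta^2;\Omega_x]\le Ca^{3/2}.
\end{equation}

\emph{Recurrence.} Let $V(x):=(\log^+\|x\|)^{1/2}$ and $\Delta:=S_n+a^{1/10}$. On $\Omega_x$ we have $V(\bX_n)\le(a+\Delta)^{1/2}$. By linear growth, $\E_xV(\bX_n)^2\le C(a+n)$, so $\Omega_x^c$ contributes $o(1)$ to $\E_xV(\bX_n)$. Taylor's formula and \eqref{moms} give, for large $a$,
$$
\E_xV(\bX_n)\le a^{1/2}+Ca^{-2/5}-c+o(1)\le V(x)-c/2 .
$$
By the supermartingale convergence theorem, $\bX$ enters a fixed ball almost surely from every initial condition. So it returns to this ball infinitely often. By Lemma \ref{Lsupp} and the conditional Borel--Cantelli lemma, it visits every nonempty open set infinitely often.

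\emph{Absence of an invariant measure.} Let $x$ be good, and put $a':=\one_{\Omega_x}\log\|\bX_n\|$. We apply \eqref{moms} to $\Delta:=\log\|\bX_n\|-a$. By Taylor's formula there is $a_*$ such that for $a\ge a_*$
\begin{equation}\label{lamp}
\E(a')^{3/2}\ge a^{3/2}-Ca^{3/5}+ca\ge a^{3/2},\qquad\E(a')^2\le a^2+Cn(a).
\end{equation}
We take $a_*$ so large that, in addition, $\P(\Omega_x)\ge1/2$, and on $\Omega_x$ we have $\|\bX_j\|>e^{a_*/2}$ for all $j\le n$. Let
$$
\mathcal A:=\{x:\|x\|\le e^{a_*/2}\},\qquad\tau:=\min\{j\ge1:\bX_j\in\mathcal A\}.
$$

Start from a good $x$ with $a_0:=\log\|x\|>a_*$. Repeat the step $a\mapsto a'$, each time from the segment just reached. This defines a sequence $(a_k)$, which we stop at $\nu:=\min\{k:a_k<a_*\}$. If the event of Lemma \ref{Lapp} fails, then the next value is $0$ and we stop. Hence all segments used before $\nu$ are good. Each step succeeds with conditional probability at least $1/2$, and all successful steps are completed before time $\tau$. Therefore
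$$
\E\sum_{k<\nu}n(a_k)\le2\E_x\tau.
$$
Suppose that $\E_x\tau<\infty$. Then $\nu<\infty$ a.s., and by \eqref{lamp} the sequence $a_{k\wedge\nu}$ is bounded in $L^2$. So $a_{k\wedge\nu}^{3/2}$ is a uniformly integrable submartingale. This yields $a_0^{3/2}\le\E a_\nu^{3/2}\le a_*^{3/2}$, which is a contradiction.

Thus $\E_x\tau=\infty$ on a nonempty open set disjoint from $\mathcal A$. By Lemma \ref{Lsupp}, $\E_x\tau=\infty$ for all $x\in\mathcal A$. An invariant measure $\pi$ would have $\pi(\mathcal A)>0$ by the same lemma. It would also satisfy $\int_{\mathcal A}\E_x\tau\,\pi(dx)\le1$ by Kac's formula. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
Let $\mathcal E:=\{j^{-1}\log\|\bX_j\|\to\lambda\}$. Let $x$ be good with $a=\log\|x\|\ge a_*$, where $a_*$ is large. On $\Omega_x$, the segment $\bX_n$ is good and
$$
\bigl|\log\|\bX_j\|-a-\lambda j\bigr|\le a^{1/2}=o(n(a)),\qquad j\le n(a).
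$$
In particular, the logarithmic size increases by at least $1$. We repeat this step. The conditional probability that the $k$-th step is the first to fail is at most $C(a_*+k-1)^{-2}$. If no step fails, then $\mathcal E$ occurs. Hence $\P_x(\mathcal E)\ge1/2$ if $a_*$ is large enough. By Lemma \ref{Lsupp}, $\P_x(\mathcal E)\ge c$ for all $x$ with $\|x\|\le e^{a_*}$.

If $\|x\|\ge e^{a_*}$ and $x$ is not good, then $|x|_*\le\exp(-a_*^{1/10})\|x\|$. For large $a_*$, \eqref{contr} and \eqref{duh} give $\E_x\|\bX_1\|\le\frac34\|x\|$. So the chain almost surely leaves the set of such points. We conclude that $\inf_{x\in\C}\P_x(\mathcal E)>0$. By L\'evy's zero--one law, $\P_x(\mathcal E)=1$ for every $x$.

It remains to pass to continuous time. We have $\sup_{t\in[jT,(j+1)T]}\|X_t\|\le\Theta(1+\|\bX_j\|)$, which gives the upper bound. For the lower bound fix a small $\eps>0$, and stop at the first $t\in[jT,(j+1)T]$ with $\|X_t\|\le e^{(\lambda-2\eps)j}$. By the strong Markov property, the probability that there is such a $t$ and that $\|\bX_{j+1}\|>e^{(\lambda-\eps)j}$ is at most $Ce^{-\eps j}$. The Borel--Cantelli lemma now gives $t^{-1}\log\|X_t\|\to\lambda/T=\Lambda$. In particular, no invariant measure exists.
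\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The first two statements are equivalent by Theorem \ref{T1}. If $\Lambda<0$, then $Y^x_t\to0$ in probability by Proposition \ref{Plin}(a). If $\Lambda>0$, then $S_n\to\infty$ in probability. If $\Lambda=0$, then $|\E S_n|\le C$, $\E S_n^2\ge cn$ and $\E S_n^4\le Cn^2$. These bounds imply $\E S_n^+\ge c\sqrt n$, and then $\P(S_n>0)\ge c$, for large $n$. So for $\Lambda\ge0$ the solution $Y^{x_\circ}$ does not tend to zero in probability.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{S44}

By Proposition \ref{Plin}(a), $\alpha>0$. The function $\gamma$ is finite and convex, and $\gamma(p)/p$ is nondecreasing. So $\gamma<0$ on $(0,\alpha)$. For $p<\alpha$, inequality \eqref{lyap} shows that $\sup_n\E_x\|\bX_n\|^p<\infty$. Hence $\pi$ has a finite $p$-th moment.

From now on Assumption \ref{A3} holds. Then $\alpha$ is finite and is the only positive zero of $\gamma$. We first construct test functions of degree $\alpha$.

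\begin{Lemma}\label{Lh}
There exist $\alpha$-regular functions $h_-$ and $h_+$ such that
$$
c|x|_*^\alpha\le h_\pm(x)\le C\|x\|^\alpha,\qquad \E h_-(\bY_1^x)\le h_-(x),\qquad\E h_+(\bY_1^x)\ge h_+(x).
$$
\end{Lemma}

\begin{proof}
Put $h_n(x):=\E|\bY_n^x|_*^\alpha$, $b_n:=\E N_n^\alpha$ and $b_0:=1$. By Lemma \ref{Lkey},
$$
cb_n|x|_*^\alpha\le h_n(x)\le Cb_n\|x\|^\alpha .
$$
The Markov property gives $b_{n+k}\ge cb_nb_k$. Since $\gamma(\alpha)=0$, the sequence $b_n$ cannot grow exponentially, and therefore $b_n\le1/c$. On the other hand, $\gamma(\alpha)=0$ and submultiplicativity give $\sup_{\|x\|\le1}\E\|\bY_n^x\|^\alpha\ge1$. By \eqref{memp},
$$
\sum_{k\le n}\vartheta^{n-k}b_k\ge c.
$$
As $(b_k)$ is bounded, there is a fixed $j$ such that $\max_{n-j\le k\le n}b_k\ge c$ for all $n\ge j$. Together with $b_{k+1}\ge cb_k$ this yields $\inf_nb_n>0$.

Thus the functions $h_n$ are $\alpha$-regular uniformly in $n$, and $\E h_n(\bY_1^x)=h_{n+1}(x)$. By Fatou's lemma, $h_-:=\liminf h_n$ and $h_+:=\limsup h_n$ have the required properties.
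\end{proof}

Fix $p:=\alpha-(1-\beta)(\alpha\wedge1)\in(0,\alpha)$, and put $\bar\pi(R):=\pi\{\|x\|>R\}$.

\begin{proof}[Proof of the upper bound in \eqref{tail}]
For large $R$ consider the $\pi$-integrable function
$$
\phi:=\min(h_-,R^{\alpha-p}V_p),
$$
and let $\mathcal D_R:=\{h_->R^{\alpha-p}V_p\}$. On $\mathcal D_R$ we have $\|x\|\ge cR$, so \eqref{lyap} gives $\E_x\phi(\bX_1)\le\phi(x)-cR^\alpha$. Outside $\mathcal D_R$, \eqref{pert} gives $\E_x\phi(\bX_1)\le\phi(x)+C(1+\|x\|)^p$. Integrating with respect to $\pi$, we get $\pi(\mathcal D_R)\le CR^{-\alpha}$. By Lemma \ref{Lh}, for each $\eps>0$ it follows that
\begin{equation}\label{cone}
\pi\{\|x\|>R,\ |x|_*\ge\eps\|x\|\}\le C_\eps R^{-\alpha},\qquad R\ge1 .
\end{equation}

To remove the restriction $|x|_*\ge\eps\|x\|$, we write $\bar\pi(R)=\int\P_x(\|\bX_1\|>R)\,\pi(dx)$ and split the integral. Put $q:=2\alpha$ and $R_\eps:=\eps^{-1/(1-\beta)}$. For all $x$,
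$$
\P_x(\|\bX_1\|>R)\le1\wedge C(1+\|x\|)^qR^{-q}.
$$
By \eqref{cone}, the points with $|x|_*\ge\eps\|x\|$ or $\|x\|\le R_\eps$ contribute at most $C_\eps R^{-\alpha}$. At the remaining points, \eqref{contr} and \eqref{duh} give $\|\bX_1\|\le(\frac12+\eps\Theta)\|x\|$, with moment bounds independent of $\eps$. If also $\|x\|\le4R/3$, then $\P_x(\|\bX_1\|>R)\le C(\eps\|x\|/R)^q$. Hence
$$
\bar\pi(R)\le C_\eps R^{-\alpha}+\bar\pi(4R/3)+C\eps^qR^{-q}\int_{\|x\|\le4R/3}\|x\|^q\,\pi(dx),\qquad R\ge1 .
$$
For $s\in[\alpha/2,\alpha)$ the quantity $M_s:=\sup_{R>0}R^s\bar\pi(R)$ is finite, and we obtain
$$
M_s\le C_\eps+\bigl((3/4)^{\alpha/2}+C\eps^q\bigr)M_s
$$
with constants independent of $s$. We choose $\eps$ small and let $s\uparrow\alpha$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{tail}]
Let $\tau$ be the first time at which $\bX$ is in a large ball $\mathcal A$ centered at zero. By \eqref{lyap},
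$$
\E_x\sum_{k<\tau}(1+\|\bX_k\|)^p\le C\|x\|^p,\qquad x\notin\mathcal A,
$$
and in particular $\tau<\infty$ a.s. Let $\tau_R$ be the first time at which $\|\bX_k\|>R$. Apply \eqref{pert} to $h_+$ and stop at $\tau\wedge\tau_R$. Before that time $h_+(\bX_k)$ is bounded, so we get
$$
c|x|_*^\alpha\le h_+(x)\le C\,\E_x\bigl[\|\bX_{\tau_R}\|^\alpha;\tau_R<\tau\bigr]+C+C\|x\|^p,\qquad x\notin\mathcal A.
$$
Since $p<\alpha$, a small ball $O$ around a large multiple of $x_\circ$ is disjoint from $\mathcal A$ and satisfies
\begin{equation}\label{exc}
\E_x\bigl[\|\bX_{\tau_R}\|^\alpha;\tau_R<\tau\bigr]\ge1,\qquad x\in O,\quad R>\sup_{z\in O}\|z\|.
\end{equation}

Now let $(\bX_k)_{k\in\mathbb Z}$ be the stationary chain. For $k\ge0$ let $\mathcal E_k$ be the event that
$$
\bX_{-k-1}\in\mathcal A,\quad \bX_{-k}\in O,\quad
\bX_j\notin\mathcal A\text{ and }\|\bX_j\|\le R\text{ for }-k\le j\le0,\quad\|\bX_1\|>R .
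$$
These events are disjoint. By stationarity, \eqref{exc} and Lemma \ref{Lsupp},
$$
\E\bigl[\|\bX_1\|^\alpha;\|\bX_0\|\le R<\|\bX_1\|\bigr]\ge\sum_{k\ge0}\E\bigl[\|\bX_1\|^\alpha;\mathcal E_k\bigr]\ge\P(\bX_0\in\mathcal A,\,\bX_1\in O)=:c_1>0 .
$$
The upper bound in \eqref{tail} controls the overshoot. For $M>1$,
$$
\E\bigl[\|\bX_1\|^\alpha;\|\bX_0\|\le R,\ \|\bX_1\|>MR\bigr]
\le C(MR)^{-\alpha}\int_{\|x\|\le R}(1+\|x\|)^{2\alpha}\pi(dx)\le CM^{-\alpha}.
$$
Choose $M$ so that the right-hand side is at most $c_1/2$. Then $(MR)^\alpha\bar\pi(R)\ge c_1/2$ for all large $R$. Since $\bar\pi$ is nonincreasing, the lower bound holds for all $R\ge1$ with a smaller constant.
\end{proof}

\end{document}
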